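\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ug}{\underline{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{Width Three Moonshine Determines the Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dawsey and Ono used Frobenius' $r$-characters to give every finite group asymptotically regular moonshine of every width, and they asked for a version from which character tables can be reconstructed. We prove that every finite group has such moonshine, with a simple pole at $i\infty$, whose McKay-Thompson series of width at most $3$ determine the group itself. Width $2$ does not suffice. In fact \emph{every} complete module determines the group at width $3$, unless the largest character degree is $1$, $2$ or $4$, and in each of these three cases there are groups which no width distinguishes. The exceptions disappear when the signs in Frobenius' definition are dropped. The resulting series determine every finite group from any complete module, and they give the character table by linear algebra.
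\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Monstrous moonshine, conjectured by Conway and Norton \cite{CN} and proved by Borcherds \cite{Borcherds}, concerns a graded module $V^\natural$ for the monster whose graded dimension is
$$J(\tau)=q^{-1}+\sum_{n\geq1}c(n)q^n=q^{-1}+196884q+\cdots\qquad(q:=e^{2\pi i\tau}),$$
and whose graded traces are Hauptmoduln. If one only asks that the graded traces be weakly holomorphic modular functions, then one has \emph{weak moonshine}. DeHority, Gonzalez, Vafa, and Van Peski \cite{REU} showed that every finite group has a weak moonshine module. In another direction, Dong, Ren, and Wang \cite{DRW} recently realized every finite group as the automorphism group of a holomorphic vertex operator algebra.

Graded traces cannot identify a group, since they can be transferred to any other group with the same character table. Recording power maps does not help, by Dade's examples \cite{Dade}. For this reason Dawsey and Ono \cite{DO} introduced moonshine of higher width, which we now recall.

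Let $G$ be a finite group with identity $e$, and let $\rho_\chi$ be a unitary representation affording $\chi\in\Irr(G)$. A \emph{graded $G$-module} is a sum $V=\bigoplus_{n\gg-\infty}V(n)$ of finite dimensional $\C G$-modules. We write $m_\chi(n)$ for the multiplicity of $\rho_\chi$ in $V(n)$, and we put $\M_\chi(\tau):=\sum_n m_\chi(n)q^n$. The module is \emph{complete} if no $\M_\chi$ is zero. It is \emph{asymptotically regular} if
$$\lim_{n\to\infty}\frac{m_\chi(n)}{\sum_\psi m_\psi(n)}=\frac{\chi(1)}{\sum_\psi\psi(1)}\qquad\text{for all }\chi\in\Irr(G),$$
and such modules are complete. For $\ug=(g_1,\dots,g_r)\in G^r$, the \emph{$r$-character} of Frobenius \cite{Frob} is
\begin{equation}\label{rchar}
\chi^{(r)}(\ug):=\sum_{\sigma\in S_r}\sgn(\sigma)\prod_{(a_1\cdots a_\ell)}\chi(g_{a_1}\cdots g_{a_\ell}),
\end{equation}
where the product runs over all cycles of $\sigma$, including its fixed points. It vanishes identically if $r>\chi(1)$ (see \cite[Section 2]{DO}). The \emph{width $r$ McKay-Thompson series} of $V$ are
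\begin{equation}\label{T}
T(r,\ug;\tau):=\sum_{\chi\in\Irr(G)}\chi^{(r)}(\ug)\M_\chi(\tau).
\end{equation}
Thus $T(1,g;\tau)$ is the graded trace of $g$. One speaks of \emph{width $s$ weak moonshine} if the series with $r\leq s$ are weakly holomorphic modular functions.

The main theorem of \cite{DO} states that weak moonshine always extends to width $s$, and that every finite group has asymptotically regular width $s$ weak moonshine. Dawsey and Ono show that width $2$ separates $D_4$ from $Q_8$. However, they note that their results are not enough to reconstruct even the character table from the series, and they ask for a refinement which does so. We make the reconstruction problem precise as follows.

\begin{defn}
Let $V$ be a graded $G$-module and $W$ a graded $H$-module. A \textbf{width $s$ equivalence} is a bijection $\phi\colon G\to H$ such that
$$T_V\big(r,(g_1,\dots,g_r);\tau\big)=T_W\big(r,(\phi g_1,\dots,\phi g_r);\tau\big)$$
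for all $r\leq s$ and all $g_1,\dots,g_r\in G$. We say that $V$ \textbf{determines $G$ at width $s$} if the existence of a width $s$ equivalence with any pair $(H,W)$ implies that $H\cong G$.
\end{defn}

Nothing is assumed about $W$. It need not be complete, and its series may be formal.

Hoehnke and Johnson \cite{HJ}, following work of Formanek and Sibley \cite{FS} on the group determinant, proved that $G$ is determined by the list of all $\chi^{(r)}$ with $r\leq3$, and also by the $3$-character of the regular representation (see also \cite{BR}). Johnson and Sehgal \cite{JS} gave a criterion for the $3$-character of another representation to suffice. These results do not settle the problem above. The map $\chi\mapsto\chi^{(3)}$ is not linear, so the coefficients of (\ref{T}) are not the $3$-characters of the modules $V(n)$. Moreover, the $\M_\chi$ may be linearly dependent, so the individual $\chi^{(3)}$ cannot in general be isolated by combining coefficients. This happens for $V^\natural$, where $\M_\chi=\M_{\overline\chi}$.

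Our first result strengthens the main theorem of \cite{DO}. A function is \emph{strictly of level $N$} if it is modular on $\Gamma_0(N)$, but not on $\Gamma_0(M)$ for any proper divisor $M$ of $N$.

\begin{theorem}\label{existence}
Every finite group $G$ has a graded module $V=\bigoplus_{n\in\{-1\}\cup\Z^+}V(n)$ for which the following are true.
\begin{enumerate}
\item It gives asymptotically regular width $s$ weak moonshine for every $s\in\Z^+$.
\item The series $T(1,e;\tau)$ is a multiple of $J(\tau)$, and each $T(1,g;\tau)$ is strictly of level $\ord(g)$.
\item It determines $G$, and hence the character table of $G$, at width $3$.
\end{enumerate}
Moreover, any weak moonshine module for $G$ can be made to satisfy (3) by enlarging its component of degree $0$.
\end{theorem}

\begin{rmk}
The width is optimal. If $p$ is an odd prime, then no module determines a nonabelian group of order $p^3$ at width $2$ (see Section \ref{widthtwo}). The order of the pole is also optimal, since a nonconstant modular function of level $1$ has a pole at $i\infty$.
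\end{rmk}

The module in Theorem \ref{existence} is built for the purpose. One would prefer a statement about all complete modules, including those which arise in nature. Such a statement holds, with exceptions that are governed by
$$b(G):=\max\{\chi(1):\chi\in\Irr(G)\}.$$

\begin{theorem}\label{all}
The following are true.
\begin{enumerate}
\item If $b(G)\notin\{1,2,4\}$, then every complete graded $G$-module determines $G$ at width $3$.
\item If $b(G)=4$, then $G$ has a central subgroup $K$ of order at most $2$ with the following property. If a complete graded $G$-module is width $3$ equivalent to a graded $H$-module, then $G/K$ is a quotient of $H$.
\item For each $b\in\{1,2,4\}$, there are groups $G_1\not\cong G_2$ with $b(G_1)=b(G_2)=b$ which have asymptotically regular weak moonshine modules that are width $s$ equivalent for every $s$. For $b=2$ and $b=4$, both modules can be chosen to satisfy (1) and (2) of Theorem \ref{existence}.
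\end{enumerate}
\end{theorem}

\begin{rmk}
Since $V^\natural$ is asymptotically regular \cite{DGO}, the monster is determined by monstrous moonshine at width $3$. We do not classify the individual groups with $b(G)\in\{1,2,4\}$ for which some complete module fails.
\end{rmk}

The exceptions come from the vanishing of $\chi^{(3)}$ when $\chi(1)\leq2$, and they can be removed. Let $\chi^{[r]}$ be defined by (\ref{rchar}) with the factor $\sgn(\sigma)$ omitted, so that $\chi^{[r]}=(-1)^r(-\chi)^{(r)}$. We define the \emph{unsigned McKay-Thompson series} by
$$T^+(r,\ug;\tau):=\sum_{\chi\in\Irr(G)}\chi^{[r]}(\ug)\M_\chi(\tau),$$
and we define \emph{unsigned equivalences} accordingly. We have $T^+(1,g;\tau)=T(1,g;\tau)$. Each $\M_\chi$ is a linear combination of graded traces, and so all unsigned series of a weak moonshine module are modular functions. The next theorem answers the question of Dawsey and Ono for all finite groups.

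\begin{theorem}\label{unsigned}
If $G$ is any finite group and $V$ is a complete graded $G$-module, then the following are true.
\begin{enumerate}
\item Every unsigned width $3$ equivalence from $(G,V)$ to a pair $(H,W)$ is an isomorphism or an anti-isomorphism of groups.
\item Let $I$ be a finite set of integers such that $\bigoplus_{n\in I}V(n)$ contains every $\rho_\chi$. Then formula (\ref{recover}) below computes all irreducible characters of $G$ from the coefficients of $q^n$, $n\in I$, in the unsigned series of widths $1$ and $3$. Applied to the series (\ref{T}), it computes all irreducible characters of degree at least $3$.
\end{enumerate}
\end{theorem}

\begin{rmk}
If $V$ is asymptotically regular, then $I$ may consist of any one large integer. Modularity plays no role in the proofs of Theorem \ref{all} (1), (2) and Theorem \ref{unsigned}.
\end{rmk}

The key point is that a coefficient of the width $3$ series is a cubic form on $\C G$, which is a direct sum of forms on the simple components. Harrison \cite{Harrison} showed that, in contrast to quadratic forms, nondegenerate cubic forms decompose uniquely. This separates the characters even when the $\M_\chi$ do not. As in \cite{HJ}, we then obtain the symmetrized multiplication, and so each representation up to transposition. It remains to reconcile these transpositions when the small representations are invisible.

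In Section \ref{chars} we develop this character theory, and in Section \ref{proofs} we prove the theorems, apart from Theorem \ref{all} (3). In Section \ref{examples} we give the examples which show that they are sharp.

\section{Linear combinations of $3$-characters}\label{chars}

We give $\C G$ the Hermitian form $\langle\,,\rangle$ for which $G$ is an orthonormal basis, and we extend $\rho_\chi$, $\chi^{(r)}$ and $\chi^{[r]}$ multilinearly. The \emph{block} of $\chi$ is the simple component of $\C G$ which $\rho_\chi$ maps isomorphically to $M_{\chi(1)}(\C)$. Since
\begin{equation}\label{plancherel}
\langle x,y\rangle=\frac1{|G|}\sum_\chi\chi(1)\tr\big(\rho_\chi(x)\rho_\chi(y)^*\big),
\end{equation}
the blocks are mutually orthogonal. The projection $E_\chi$ onto the block of $\chi$ has rank $\chi(1)^2$, and it is multiplication by $\frac{\chi(1)}{|G|}\sum_h\chi(h^{-1})h$. Therefore
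\begin{equation}\label{recover}
\chi(g)=\frac{|G|\,\langle E_\chi g,e\rangle}{\sqrt{\rank E_\chi}}.
\end{equation}

\subsection{Some lemmas on cubic forms}

Let $F$ be a symmetric trilinear form on a finite dimensional complex vector space $U$. Its \emph{radical} is $\{x:F(x,\cdot,\cdot)=0\}$, and $F$ is \emph{nondegenerate} if the radical is zero. Its \emph{center} is
$$\mathcal Z(F):=\{L\in\mathrm{End}(U):F(Lx,y,z)=F(x,Ly,z)\text{ for all }x,y,z\}.$$
The next lemma is due to Harrison \cite{Harrison} (see also \cite{HLYZ}). We include the short proof.

\begin{lemma}\label{harrison}
If $F$ is nondegenerate, then $\mathcal Z(F)$ is a commutative algebra. Suppose in addition that $(U,F)$ is the direct sum of nonzero forms $(U_i,F_i)$, and that each $\mathcal Z(F_i)$ has no idempotents other than $0$ and $1$. Then the primitive idempotents of $\mathcal Z(F)$ are the projections onto the $U_i$.
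\end{lemma}

\begin{proof}
An element of $\mathcal Z(F)$ may be moved between any two arguments. For $L,L'\in\mathcal Z(F)$, this gives
$$F(LL'x,y,z)=F(L'x,Ly,z)=F(x,Ly,L'z)=F(Lx,y,L'z)=F(L'Lx,y,z).$$
Hence $LL'=L'L$. The second expression also equals $F(x,L'Ly,z)$, so $LL'\in\mathcal Z(F)$. The projections onto the $U_i$ lie in $\mathcal Z(F)$. Any idempotent commutes with them, and so it restricts to $0$ or $1$ on each $U_i$.
\end{proof}

For $\varepsilon=\pm1$, define a form on $M_d(\C)$ by
\begin{align*}
F_d^\varepsilon(x,y,z):=\tr(x)\tr(y)\tr(z)&+\varepsilon\big(\tr(x)\tr(yz)+\tr(y)\tr(xz)+\tr(z)\tr(xy)\big)\\
&+\tr(xyz)+\tr(yxz).
\end{align*}
If $d=\chi(1)$, then $\chi^{(3)}$ and $\chi^{[3]}$ are the pullbacks of $F_d^{-1}$ and $F_d^{+1}$ under $\rho_\chi$. We have
\begin{equation}\label{plug}
\begin{split}
F_d^\varepsilon(x,y,1)&=(d+2\varepsilon)\big(\tr(x)\tr(y)+\varepsilon\tr(xy)\big),\\
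F_d^\varepsilon(x,1,1)&=(d+2\varepsilon)(d+\varepsilon)\tr(x).
\end{split}
\end{equation}

We call a linear map on $M_d(\C)$ \emph{standard} if it is $x\mapsto PxP^{-1}$ or $x\mapsto Px^TP^{-1}$ for some invertible $P$. Herstein \cite{Herstein} proved that a Jordan homomorphism onto a prime ring of characteristic other than $2$ and $3$ is a homomorphism or an anti-homomorphism. By the Skolem-Noether theorem, a linear bijection of $M_d(\C)$ which preserves $xy+yx$ is therefore standard. For $\varepsilon=-1$, part (2) of the next lemma is a case of classical results on linear preservers (see \cite{Beasley}).

\begin{lemma}\label{matrix}
If $d+2\varepsilon>0$, then the following are true.
\begin{enumerate}
\item The form $F_d^\varepsilon$ is nondegenerate, and $\mathcal Z(F_d^\varepsilon)$ has no idempotents other than $0$ and $1$.
\item If a linear bijection $\Lambda$ of $M_d(\C)$ fixes $1$ and preserves $F_d^\varepsilon$ up to a scalar, then $\Lambda$ is standard.
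\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=F_d^\varepsilon$. If $F(x,\cdot,1)=0$, then (\ref{plug}) gives first $\tr(x)=0$ and then $x=0$. Thus $F$ is nondegenerate. The commutative algebra $\mathcal Z(F)$ has finitely many idempotents. The connected group $\mathrm{GL}_d(\C)$, acting by conjugation, preserves $F$, and so it fixes each of them. We may assume that $d\geq2$. Then $M_d(\C)=\C1\oplus\mathfrak{sl}_d$ is a sum of two inequivalent irreducible representations. If there were an idempotent other than $0$ and $1$, then the projection $E$ onto $\C1$ would lie in $\mathcal Z(F)$. For $x\in\mathfrak{sl}_d$ we would get $F(x,\cdot,1)=F(x,\cdot,E1)=F(Ex,\cdot,1)=0$, which is a contradiction.

In (2) the scalar is $1$, because $F(1,1,1)\neq0$. By (\ref{plug}), the map $\Lambda$ preserves $\tr(x)$ and $\tr(xy)$. Hence it preserves $\tr((xy+yx)z)$, and so
$$\tr\big((\Lambda x\Lambda y+\Lambda y\Lambda x)\Lambda z\big)=\tr\big((xy+yx)z\big)=\tr\big(\Lambda(xy+yx)\Lambda z\big)$$
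for all $z$. Therefore $\Lambda$ preserves $xy+yx$.
\end{proof}

\begin{lemma}\label{blocks}
Let $m_\chi\geq0$. Suppose that $F=\sum_\chi m_\chi\chi^{(3)}$ and $k=3$, or that $F=\sum_\chi m_\chi\chi^{[3]}$ and $k=1$. Let $U\subseteq\C G$ be the orthogonal complement of the radical of $F$. Then the primitive idempotents of $\mathcal Z(F|_U)$, extended by zero on the radical, are the $E_\chi$ with $m_\chi>0$ and $\chi(1)\geq k$.
\end{lemma}

\begin{proof}
The form $F$ is the direct sum of its restrictions to the blocks. These restrictions are nonzero multiples of forms in Lemma \ref{matrix} when $m_\chi>0$ and $\chi(1)\geq k$, and they vanish otherwise. Hence $U$ is the sum of the blocks of the first kind, and Lemma \ref{harrison} applies.
\end{proof}

\subsection{Recovering the representations}

Suppose that $(G,V)$ and $(H,W)$ are width $3$ equivalent, in either sense. We use the equivalence to regard $H$ as the set $G$ with a second group law $*$. Then $\C G=\C H$ as Hermitian spaces.

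Comparing graded traces at the two identity elements gives $\dim V(n)\leq\dim W(n)$ and $\dim W(n)\leq\dim V(n)$. It follows that $e$ acts trivially on $W$, and that the identity of $H$ acts trivially on $V$. In particular, the two identities coincide if $V$ is complete.

We call $\chi\in\Irr(G)$ \emph{direct} if $\rho_\chi(g*h)=\rho_\chi(gh)$ for all $g,h$, and \emph{reversed} if $\rho_\chi(g*h)=\rho_\chi(hg)$ for all $g,h$. In either case $\chi$ is also an irreducible character of $H$. Its $r$-characters are the same for both groups, as one sees in the reversed case by replacing $\sigma$ with $\sigma^{-1}$ in (\ref{rchar}).

\begin{lemma}\label{match}
Let $k=3$ for a width $3$ equivalence, and $k=1$ for an unsigned one. Every irreducible constituent $\chi$ of $V$ with $\chi(1)\geq k$ is direct or reversed. These are precisely the constituents of $W$ of degree at least $k$, and they have the same multiplicities in $W(n)$ as in $V(n)$.
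\end{lemma}

\begin{proof}
Sum the coefficients of the width $3$ series over a finite set of degrees in which all constituents of $V$ and of $W$ occur. We obtain one trilinear form $F$, to which Lemma \ref{blocks} applies for both groups. This gives a bijection $\chi\leftrightarrow\psi$ between the constituents of $V$ and $W$ of degree at least $k$, such that $E_\chi=E_\psi$. In particular, $\chi(1)=\psi(1)=:d$. The two identifications of the common block with $M_d(\C)$ differ by a linear bijection $\Lambda$, and $\Lambda\rho_\chi(g)=\rho_\psi(g)$ for all $g$. This map preserves $F_d^\varepsilon$ up to a scalar, and it fixes $1$ because $e$ acts trivially on $W$. By Lemma \ref{matrix} it is standard. Thus $\chi=\psi$ is direct or reversed. Restricting the coefficient of $q^n$ to the block shows that the multiplicities agree.
\end{proof}

\begin{rmk}
It follows that a width $3$ equivalence is a width $s$ equivalence for every $s$.
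\end{rmk}

Let $\Irr_2(G)$ be the set of irreducible characters of degree $2$. For a width $3$ equivalence, Lemma \ref{match} allows us to cancel the characters of degree at least $3$ from the width $2$ series. Writing $m'_\psi(n)$ for the multiplicities in $W$, we find that
\begin{equation}\label{two}
B_n:=\sum_{\chi\in\Irr_2(G)}m_\chi(n)\chi^{(2)}=\sum_{\psi\in\Irr_2(H)}m'_\psi(n)\psi^{(2)}
\end{equation}
as bilinear forms on $\C G$.

\begin{lemma}\label{degreetwo}
Suppose that $(G,V)$ and $(H,W)$ are width $3$ equivalent, and that the $\M_\chi$ with $\chi\in\Irr_2(G)$ are nonzero and pairwise distinct. Then every $\chi\in\Irr_2(G)$ is direct or reversed.
\end{lemma}

\begin{proof}
On $M_2(\C)$ we have $\tr(x)\tr(y)-\tr(xy)=\tr(x\adj(y))$, where $\adj(y):=\tr(y)1-y$. Define an antilinear map $C_n$ on $\C G$ by $B_n(x,y)=\langle x,C_ny\rangle$. By (\ref{plancherel}), it acts on the block of $\chi\in\Irr_2(G)$ by $y\mapsto\frac12|G|m_\chi(n)\adj(y)^*$, and it kills the other blocks. Hence $C_n^2$ acts on the block of $\chi$ as the scalar $\frac14|G|^2m_\chi(n)^2$. By hypothesis, this block is a full joint eigenspace of the $C_n^2$, and its eigenvalues are not all zero.

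The same description of the $C_n^2$ holds for $H$. This $4$-dimensional eigenspace is therefore the block of a single $\psi\in\Irr_2(H)$, and $m'_\psi(n)=m_\chi(n)$ for all $n$. As before, we obtain a linear bijection $\Lambda$ with $\Lambda\rho_\chi(g)=\rho_\psi(g)$ and $\Lambda1=1$. It preserves $\tr(x)\tr(y)-\tr(xy)$. Taking $y=1$ and $y=x$ shows that it preserves traces and determinants. By the Cayley-Hamilton theorem we have $\Lambda(x^2)=(\Lambda x)^2$, and so $\Lambda$ is standard.
\end{proof}

\subsection{Recovering the group law}

Some characters may be direct while others are reversed. The following theorem shows that this does not affect the isomorphism type. The case $k=1$ is a form of Scott's theorem on half-isomorphisms \cite{Scott}.

\begin{theorem}\label{orientation}
Let $k\in\{1,2,3\}$, and let $*$ be a second group law on a finite group $G$. Suppose that the irreducible characters of $G$ of degree at least $k$ have trivial common kernel, and that each of them is direct or reversed. Then $(G,*)\cong G$. If $k=1$, then $*$ is the original law or its opposite.
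\end{theorem}

\begin{proof}
Let $N_+$ (resp.\ $N_-$) be the common kernel of the direct (resp.\ reversed) characters of degree at least $k$, where an empty intersection is $G$. Then $N_+\cap N_-=1$ and
\begin{equation}\label{cosets}
g*h\in ghN_+\cap hgN_-.
\end{equation}
If $N_+=1$ or $N_-=1$, then we are done. Suppose that both are nontrivial. By (\ref{cosets}) we have $G'\leq N_+\times N_-$. Neither subgroup is $G$, so both $G/N_+$ and $G/N_-$ have an irreducible character of degree at least $k$. If $\mu\in\Irr(N_+)$ and $\theta\in\Irr(N_-)$ are nontrivial, then
\begin{equation}\label{small}
\text{every irreducible character of $G$ lying over $\mu\times\theta$ has degree less than $k$.}
\end{equation}
This is impossible if $k=1$, so we assume that $k\geq2$.

We claim that one of $N_\pm$ is central in $G$, and that the projection of $G'$ to that factor has exponent at most $2$. This is clear if one of them has order $2$, so suppose that both have order at least $3$. We will use the fact that every character of an abelian group of order at least $3$ is a quotient of two nontrivial characters.

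Suppose that $N_-$ is not central. Then some $\theta\in\Irr(N_-)$ is nonlinear or is not $G$-invariant. Its stabilizer $L$ contains $N_+N_-$, and $|G:L|\theta(1)\geq2$. For each nontrivial $\mu\in\Irr(N_+)$, choose $\lambda_\mu\in\Irr(L)$ over $\mu\times\theta$. By the Clifford correspondence \cite[Theorem 6.11]{Isaacs}, it induces irreducibly to $G$. Hence (\ref{small}) gives
$$2\leq|G:L|\mu(1)\theta(1)\leq|G:L|\lambda_\mu(1)<k\leq3.$$
Therefore $k=3$ and $|G:L|\leq2$, the group $N_+$ is abelian, and each $\lambda_\mu$ extends $\theta$. By Gallagher's theorem \cite[Corollary 6.17]{Isaacs}, any two of the $\lambda_\mu$ differ by a linear character of $L/N_-$. It follows that every character of $N_+$ is the restriction of a linear character of $L/N_-$. Since $L'\leq N_+N_-$, we conclude that $L'\leq N_-$. Thus $G/N_-$ has an abelian subgroup of index at most $2$, although it has an irreducible character of degree at least $3$. This is a contradiction.

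Hence $N_-$ is central, and by symmetry so is $N_+$. In a representation as in (\ref{small}), an element $w\in G'$ acts as the scalar $(\mu\times\theta)(w)$, and it has determinant $1$. Since the degree is at most $2$, we get $(\mu\times\theta)(w^2)=1$. These characters $\mu\times\theta$ generate the dual group of $N_+\times N_-$, so $w^2=1$. This proves the claim.

Replacing $*$ by its opposite interchanges $N_+$ and $N_-$, and it does not change the isomorphism type. We may therefore assume that the claim holds for $N_+$. Let $\gamma(g,h)$ be the $N_+$-component of $(gh)^{-1}hg$. By (\ref{cosets}) we have $g*h=gh\,\gamma(g,h)$. The function $\gamma$ is a commutator map in $G/N_-$ with central values of order at most $2$. It is thus an alternating bimultiplicative map on the largest elementary abelian $2$-quotient of $G/N_+$. Choose a basis $v_1,\dots,v_m$ of this quotient, let $x_i(g)\in\F_2$ be the coordinates of $g$, and put
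$$u(g):=\prod_{i<j}\gamma(v_i,v_j)^{x_i(g)x_j(g)}\in N_+.$$
Then $u(gh)=u(g)u(h)\gamma(g,h)$. The map $\alpha(g):=gu(g)$ is a bijection because $u$ is constant on cosets of $N_+$. Finally, we have $\alpha(g)*\alpha(h)=gh\,u(g)u(h)\gamma(g,h)=\alpha(gh)$.
\end{proof}

\subsection{The common kernel of the large characters}

Let $K(G)$ be the common kernel of the irreducible characters of degree at least $3$.

\begin{lemma}\label{kernel}
Suppose that $b(G)\geq3$ and that $K:=K(G)\neq1$. Then $b(G)\leq4$, the group $K$ has order $2$, and the irreducible characters which are nontrivial on $K$ all have degree $2$.

If $b(G)=3$, then $G/Z(G)\cong A_4$ and $G'\cong Q_8$. Moreover, $G$ is the central product of $G'\rtimes R$ and $Y$ over $K$. Here $Y$ is the Sylow $2$-subgroup of $Z(G)$, and $R$ is an abelian Hall $2'$-subgroup which acts on $G'$ through a group of order $3$.
\end{lemma}

\begin{proof}
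Let $X$ be the set of irreducible characters which are nontrivial on $K$. Their degrees are at most $2$. Their common kernel is trivial, because it fixes the sum $e-|K|^{-1}\sum_{x\in K}x$ of their central idempotents, in which only $e$ has a positive coefficient.

Fix $\psi\in\Irr(G)$ with $\psi(1)=b(G)$. If $\chi\in X$, then any irreducible constituent $\chi'$ of $\chi\psi$ is in $X$, and $\psi$ is a constituent of $\overline\chi\chi'$. Hence $b(G)\leq4$ and $\chi(1)=\chi'(1)=2$. No linear character lies in $X$, so $K\leq G'$. We write $\Ad\chi:=\chi\overline\chi-1$. This character is afforded by a homomorphism $G\to\mathrm{SO}(3)$, whose kernel consists of the elements which are scalar in $\rho_\chi$.

Suppose that $b(G)=3$. Then $\overline\chi\chi'=\psi+\lambda$ with $\lambda$ linear, so $\chi'=\lambda\chi$ and $\psi=\lambda\Ad\chi$. Since $\mathrm{SO}(3)$ contains no scalar other than $1$, an element is scalar in $\rho_\psi$ if and only if it is scalar in $\rho_\chi$. This holds for every $\chi\in X$, and so these elements form $Z(G)$. In particular, $K\leq Z(G)$, and $G/Z(G)$ is an irreducible finite subgroup of $\mathrm{SO}(3)$. It is thus $A_4$, $S_4$ or $A_5$. In the last two cases $\mathrm{Sym}^3\rho_\chi$ is irreducible of degree $4$, so $G/Z(G)\cong A_4$.

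Now $G'\cap Z(G)$ is a quotient of the Schur multiplier of $A_4$, which has order $2$. Hence $G'\cap Z(G)=K$ has order $2$ and $|G'|=8$. The group $G'$ has noncyclic image in $\mathrm{SO}(3)$, so it is irreducible in $\rho_\chi$ and is nonabelian. It has an automorphism of order $3$, so $G'\cong Q_8$. The subgroup $G'Y$ is a normal Sylow $2$-subgroup. A complement $R$ embeds in $G/G'$, and its image in $G/Z(G)$ has order $3$. This gives the stated structure.

Suppose that $b(G)=4$. Then $\psi=\overline\chi\chi'$. Since $\psi$ is trivial on $K$, the group $K$ acts on $\rho_\chi$ and $\rho_{\chi'}$ through the same scalar character. This holds for all $\chi\in X$, so $K$ is central. Assume that $|K|>2$. Given $\eta\in X$, choose $\chi\in X$ whose scalar character on $K$ differs from that of $\eta$. The constituents of $\overline\eta\chi$ and $\overline\eta\chi'$ are in $X$, so these two products are reducible, whereas $\overline\chi\chi'$ is irreducible. Computing norms, we see that $\Ad\eta$ shares a constituent with each of $\Ad\chi$ and $\Ad\chi'$, and that these two have no common constituent. Each adjoint representation has degree $3$ and determinant $1$, so it is determined by any nonlinear constituent. Thus $\Ad\eta$ can share only linear constituents with $\Ad\chi$ and $\Ad\chi'$. It therefore has two distinct linear constituents, and so it is a sum of linear characters. Hence $G'$ acts by scalars, necessarily $\pm1$, in every $\rho_\eta$ with $\eta\in X$.

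It follows that $G'$ is central of exponent $2$. Each character $\theta$ of $G'$ gives an alternating form $\omega_\theta(g,h):=\theta([g,h])$, which we view as a form over $\F_2$ depending linearly on $\theta$. The irreducible characters over $\theta$ have degree $2^{\rank(\omega_\theta)/2}$ by \cite[Theorem 2.31]{Isaacs}. Let $\theta_0$ lie under $\psi$, and fix four elements of $G$ on which $\omega_{\theta_0}$ has nonzero Pfaffian. Choose $\theta_1,\theta_2$ with independent restrictions to $K$. On those four elements, the Pfaffian of $a_0\omega_{\theta_0}+a_1\omega_{\theta_1}+a_2\omega_{\theta_2}$ is a polynomial of degree at most $2$ in $(a_0,a_1,a_2)$. Its values on $\F_2^3$ therefore sum to zero. However, the form has rank $2$ whenever $(a_1,a_2)\neq(0,0)$, so the polynomial is nonzero only at $(1,0,0)$. This contradiction shows that $|K|=2$.
\end{proof}

\section{Proofs of Theorems \ref{existence}, \ref{all} and \ref{unsigned}}\label{proofs}

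\subsection{Proof of Theorem \ref{unsigned}}

Part (1) follows from Lemma \ref{match} and Theorem \ref{orientation} with $k=1$. For (2), sum the coefficients of $q^n$ over $n\in I$. In width $1$ this gives a faithful character, and $e$ is the unique element at which its real part is largest. In width $3$ it gives a form $F$ as in Lemma \ref{blocks}, with every $m_\chi>0$. The radical and the center of $F$ are found by solving linear equations, and the projections $E_\chi$ are the primitive idempotents of the center. Formula (\ref{recover}) now gives the characters. No step uses the group law. \qed

\subsection{Proof of Theorem \ref{all} (1) and (2)}

Let $V$ be complete and width $3$ equivalent to $(H,W)$. We have $b(G)\geq3$, and we put $K:=K(G)$. By Lemma \ref{match}, all irreducible characters of degree at least $3$ are direct or reversed. The coset $(g*h)K$ therefore depends only on $gK$ and $hK$. This means that $K$ is also a normal subgroup of $H$, with the same cosets. Theorem \ref{orientation}, applied to $G/K$ with $k=3$, gives
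$$H/K\cong G/K.$$
In view of Lemma \ref{kernel}, this proves (2). It also proves (1), unless $b(G)=3$ and $|K|=2$. We now assume that we are in this case.

By Lemma \ref{kernel}, the group $G/K$ has an abelian normal subgroup of index $3$, so its character degrees are $1$ and $3$. Hence every character in $\Irr_2(H)$ is nontrivial on $K$. Sum (\ref{two}) over a sufficiently large finite set of degrees. The rank of the resulting bilinear form is four times the number of constituents of degree $2$, in either module. For $G$ this rank is $|G|/2$. The squares of the degrees of all irreducible characters of $H$ which are nontrivial on $K$ also add up to $|G|/2$. These characters must therefore all have degree $2$ and occur in $W$. Thus $b(H)=3$ and $K\leq K(H)$. Lemma \ref{kernel} now applies to $H$, and $K(H)=K$.

The elements of order $3$ in $\mathrm{Aut}(Q_8)\cong S_4$ are all conjugate. A group with the structure in Lemma \ref{kernel} is therefore determined by the two pairs $(R,C_R(G'))$ and $(Y,K)$. The first pair can be read off from $G/K$, so it is the same for $G$ and $H$ up to isomorphism.

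For the second pair, note that $Y/K$ is the Sylow $2$-subgroup of $Z(G/K)$, and likewise for $H$. The direct and reversed characters are jointly faithful on $G/K$. Hence two elements of $G/K$ commute for one law if and only if they commute for the other, and then their two products agree. So $Y$ is the same set for both groups, and $Y/K$ is the same group. By lifting a basis of $Y/K$, we see that an abelian extension of $Y/K$ by a group of order $2$ is determined by which involutions lift to involutions. If $x\in Y$ and $x^2\in K$, then $\chi^{(2)}(x,x)=(\chi(1)-1)\chi(x^2)$, and so
$$T(2,(e,e);\tau)-T(2,(x,x);\tau)=\begin{cases}0&\text{if }x^2=e,\\4\sum_{\chi\in\Irr_2(G)}\M_\chi(\tau)\neq0&\text{if }x^2\neq e.\end{cases}$$
The same holds for $H$. Therefore $x^2=e$ if and only if $x*x=e$, and the two pairs $(Y,K)$ are isomorphic. This shows that $H\cong G$. \qed

\subsection{Proof of Theorem \ref{existence}}\label{construction}

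We call a complete module $V$ \emph{separated} if the series $T(1,g;\tau)$ are distinct on distinct conjugacy classes, and the $\M_\chi$ with $\chi\in\Irr_2(G)$ are pairwise distinct.

\begin{lemma}\label{separated}
A separated module determines $G$ at width $3$.
\end{lemma}

\begin{proof}
Let $(H,W)$ be width $3$ equivalent to $(G,V)$. Suppose that $G$ is nonabelian. By Lemmas \ref{match} and \ref{degreetwo}, every nonlinear irreducible character is direct or reversed. The common kernel of these characters is trivial. Indeed, a linear character which is nontrivial on it, multiplied by any nonlinear irreducible character, would give a nonlinear irreducible character which is nontrivial on it. Theorem \ref{orientation} with $k=2$ gives $H\cong G$.

Suppose that $G$ is abelian. Then $g\mapsto T(1,g;\tau)$ is injective. It is a class function on $H$, so $H$ is abelian too. For $a$ prime to $|G|$, the Galois automorphism which raises $|G|$th roots of unity to the power $a$ sends the coefficients of $T(1,g;\tau)$ to those of $T(1,g^a;\tau)$. By injectivity, these coefficients generate the cyclotomic field $\Q(\zeta_{\ord(g)})$, whether the order is taken in $G$ or in $H$. For even $m$, we have $\Q(\zeta_n)\subseteq\Q(\zeta_m)$ if and only if $n\mid m$. Hence $G$ and $H$ have equally many elements of order dividing $m$, for every even $m$. These numbers determine a finite abelian group.
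\end{proof}

We now construct the module. As in \cite{REU}, we use quotients of the discriminant $\Delta$. For $N\geq2$, let
$$D_N(\tau):=\frac{\Delta(N\tau)}{\Delta(\tau)}=q^{N-1}\prod_{n\geq1}\left(\frac{1-q^{Nn}}{1-q^n}\right)^{24}=:\sum_{n\geq1}a_N(n)q^n.$$
This is a weakly holomorphic modular function on $\Gamma_0(N)$, and the $a_N(n)$ are nonnegative integers. Its transform under a matrix in $\mathrm{SL}_2(\Z)$ with lower left entry $c$ has leading exponent $\gcd(c,N)^2/N-1$. Hence $D_N$ is strictly of level $N$.

Since $\Delta(iy)=y^{-12}\Delta(i/y)$, we have $D_N(iy)=O(e^{2\pi(1-1/N)/y})$ as $y\to0^+$. Taking $y=\sqrt{(1-1/N)/n}$ in the inequality $a_N(n)\leq e^{2\pi ny}D_N(iy)$ gives
$$a_N(n)=O\big(e^{4\pi\sqrt{(1-1/N)n}}\big).$$
On the other hand, the coefficients $c(n)$ of $J$ are positive for $n\geq1$, and $c(n)\sim e^{4\pi\sqrt n}/(\sqrt2n^{3/4})$ by \cite{Rademacher}. Therefore $a_N(n)=o(c(n))$.

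Let $f$ be a virtual character of $G$ which vanishes nowhere, and let $A\in\Z^+$. We define
\begin{equation}\label{Mchi}
\M_\chi(\tau):=A\chi(1)J(\tau)+\sum_{g\neq e}f(g)\overline{\chi(g)}D_{\ord(g)}(\tau).
\end{equation}
For each $N$, the sum $\sum_{\ord(g)=N}f(g)\overline{\chi(g)}$ is an algebraic integer which is fixed by the Galois group, and so it is in $\Z$. If $A$ is large, then the coefficients $m_\chi(n)$ of (\ref{Mchi}) are thus positive integers for $n\in\{-1\}\cup\Z^+$, and they vanish for other $n$. They define a graded module $V$. It is asymptotically regular because $m_\chi(n)\sim A\chi(1)c(n)$. By (\ref{T}), its series of every width are weakly holomorphic modular functions. Orthogonality gives
\begin{equation}\label{traces}
T(1,e;\tau)=A|G|J(\tau),\qquad T(1,g;\tau)=|G|f(g)D_{\ord(g)}(\tau)\quad(g\neq e).
\end{equation}
This proves (1) and (2).

By (\ref{Mchi}) and (\ref{traces}), the module is separated if $f$ takes distinct nonzero values on the conjugacy classes, and
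$$\sum_{g\neq e}f(g)\big(\overline{\chi(g)}-\overline{\chi'(g)}\big)D_{\ord(g)}(\tau)\neq0\qquad\text{for all distinct }\chi,\chi'\in\Irr_2(G).$$
Each of these finitely many conditions excludes a proper subspace of the space of class functions. For the displayed condition, the subspace is proper because it omits the indicator function of any class on which $\chi\neq\chi'$. The virtual characters form a lattice which spans this space, so one of them satisfies all the conditions. Lemma \ref{separated} now gives (3).

Finally, let $V$ be any weak moonshine module, and add $k_\chi\geq1$ copies of each $\rho_\chi$ to $V(0)$. This changes every series by a constant. If the vector $(k_\chi)$ avoids finitely many affine hyperplanes, then the new constant terms show that the module is separated. \qed

\section{Examples}\label{examples}

\subsection{Width $2$ is not enough}\label{widthtwo}

Let $G$ and $H$ be the two nonabelian groups of order $p^3$, where $p$ is an odd prime. Johnson and Sehgal \cite{JS} showed that they have the same $1$- and $2$-characters. To see this, identify their centers with one group $Z$ and their central quotients with one group $Q$. Since $|Q|$ is odd, there are sections $\iota\colon Q\to G$ and $\iota'\colon Q\to H$ which commute with inversion. Put $\phi(z\iota(v)):=z\iota'(v)$. The linear characters come from $Q$, and the nonlinear ones equal $p\theta$ on $Z$ and $0$ elsewhere, for $1\neq\theta\in\Irr(Z)$. If $gh\in Z$, then $\phi(g)\phi(h)=gh$. Hence $\phi$ preserves all values $\chi(g)$ and $\chi(gh)$. Every graded $G$-module is therefore width $2$ equivalent, in both senses, to the $H$-module with the same multiplicities.

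\subsection{Proof of Theorem \ref{all} (3)}

For $b=1$, take $\Z/4\Z$ and $(\Z/2\Z)^2$ with $\M_\chi=J$ for all $\chi$. The graded trace is $4J$ at the identity and $0$ elsewhere, and all series of higher width vanish.

Now let $b\in\{2,4\}$. On $B:=(\Z/4\Z)^2\times(\Z/8\Z)^2$, define a bilinear map to $\F_2^2$ by
$$\beta(u,v):=\begin{cases}(u_1v_2,\,u_1v_3)&\text{if }b=2,\\(u_1v_2,\,u_3v_4)&\text{if }b=4.\end{cases}$$
Let $P:=B\times\F_2^2$ with the law $(u,s)(v,t):=(u+v,s+t+\beta(u,v))$. Let $z_1,z_2$ be the standard basis of the central subgroup $P'=\F_2^2$, and put $z:=z_1z_2$. We have $(u,s)^2=(2u,\beta(u,u))$ and $(u,s)^4=(4u,0)$. Since $2u=0$ implies that $u\in2B$, we see that
\begin{equation}\label{squares}
\text{if $y\in P$ and $y^2\in P'$, then $y$ is central and $y^2=e$.}
\end{equation}
For $i=1,2$, let $G_i:=P\cup Px_i$, where $x_i$ is central and $x_i^2=z_i$. These groups have order $2^{13}$.

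The two characters of $P'$ which are nontrivial on $z$ give commutator forms of rank $2$. The third nontrivial character gives a form of rank $b$. Hence $b(G_i)=b$, and all irreducible characters which are nontrivial on $z$ have degree $2$.

The groups are not isomorphic. Indeed, in both of them the commutators of elements of order dividing $4$ generate $\langle z_1\rangle$. The element $z_1$ is a square in $G_1$, but by (\ref{squares}) it is not a square in $G_2$.

The involution $y\mapsto y^{-1}z_1$ fixes no conjugacy class of $P/\langle z\rangle$. If it fixed the class of $y$, then $y^2\in P'$, and (\ref{squares}) would give $z_1\in\langle z\rangle$. So there is a class function $\kappa\colon P/\langle z\rangle\to\F_2$ with $\kappa(y^{-1}z_1)=\kappa(y)+1$. Define a bijection $\phi\colon G_1\to G_2$ by
$$\phi(y):=y,\qquad\phi(yx_1):=yz^{\kappa(y)}x_2\qquad(y\in P).$$
It commutes with multiplication by $z$, and it induces an isomorphism $G_1/\langle z\rangle\to G_2/\langle z\rangle$. It maps conjugacy classes onto conjugacy classes, because $\kappa$ is a class function modulo $z$. It commutes with inversion, because
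$$\phi\big((yx_1)^{-1}\big)=\phi(y^{-1}z_1x_1)=y^{-1}z_1z^{\kappa(y)+1}x_2=y^{-1}z^{\kappa(y)}z_2x_2=\phi(yx_1)^{-1}.$$
It also preserves orders, since by (\ref{squares}) both $yx_1$ and $\phi(yx_1)$ have order $\max(4,\ord(y))$.

Give both groups the module (\ref{Mchi}) with $f=1$ and the same large $A$. These modules satisfy (1) and (2) of Theorem \ref{existence}. By (\ref{traces}), the graded traces depend only on orders, so $\phi$ preserves them. The characters which are trivial on $z$ thus correspond under $\phi$, with the same $\M_\chi$ and the same $r$-characters.

Let $X$ be the set of the remaining irreducible characters of $G_i$. They contribute nothing in widths $r\geq3$. Since $\ord(gz)=\ord(g)$ for $g\notin\langle z\rangle$, all $\chi\in X$ have the same generating function $\M_\chi=2^{-12}(T(1,e;\tau)-T(1,z;\tau))$, for both groups. Write $\sim$ for conjugacy, and let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement is true or false. The orthogonality relations give
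$$\sum_{\chi\in X}\chi^{(2)}(g,h)=\frac{|C_{G_i}(h)|}2\Big([g\sim h^{-1}]-[gz\sim h^{-1}]\Big)-\frac{|G_i|}4\Big([g=h^{-1}]-[gz=h^{-1}]\Big).$$
The right-hand side is preserved by $\phi$. Hence $\phi$ is a width $s$ equivalence for every $s$. \qed

\subsection{The role of the labels}

An equivalence keeps track of the tuple to which each series is attached, and this information cannot be discarded. Give $D_4$ and $Q_8$ modules with the same multiplicities, as in \cite[Section 4]{DO}. For both groups, the $2$-character of the nonlinear character takes each of the values $2$ and $-2$ on eight pairs, and it vanishes on the others. All series of width at least $3$ are zero. In every width, the two groups therefore have the same multiset of McKay-Thompson series.

\end{document}
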